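# A Variational Proof That Percolation Clusters Contain Nonamenable Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Lyons, and Schramm proved that the infinite clusters of Bernoulli percolation on a nonamenable Cayley graph contain invariant random subgraphs with positive isoperimetric constant. They deduced that these clusters have positive speed and carry nonconstant bounded harmonic functions. We give a short proof of these results in their original generality, that of invariant percolation on unimodular transitive graphs. The subgraph is a level set of the solution of one least-squares problem, and it is a function of the percolation alone. The proof needs no iterated pruning, spanning forests, indistinguishability of clusters, or entropy.

## 1. Introduction

Nonamenability does not survive random deletion of edges, since the deletion creates arbitrarily large sets with very small boundary. Benjamini, Lyons, and Schramm (1999), cited below as BLS, discovered that it does survive on a subgraph, and that this is enough to control random walk. In this paper, we find such a subgraph by a direct minimization.

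Recall that the **isoperimetric constant** of a graph $H$ is
$$
\iota(H):=\inf\bigl\{|\partial_H W|/|W| : \emptyset\ne W\subset V(H),\ |W|<\infty\bigr\},
$$
where $\partial_H W$ is the set of edges of $H$ with exactly one endpoint in $W$. The graph is **nonamenable** if $\iota(H)>0$. In **Bernoulli percolation**, the edges (or the vertices) are retained independently with a fixed probability $p>0$. The components of the resulting graph are its **clusters**. For Cayley graphs, the main results of BLS are as follows.

**Theorem 1.1.** *Almost surely, each infinite cluster of Bernoulli percolation on a nonamenable Cayley graph has a nonempty subgraph with positive isoperimetric constant.*

(See Theorem 3.6.)

**Theorem 1.2.** *Almost surely, on each such cluster, simple random walk has positive speed, hence is transient, and there is a nonconstant bounded harmonic function.*

(See Theorem 4.3.)

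The original proof first treats percolations of high expected degree. Finite sets with small boundary are removed at random in infinitely many rounds, and an induction shows that something remains. A unique infinite cluster is then handled by mapping the ambient graph into it at random and pushing a subgraph forward. Clusters with many ends are handled by trimming them to an invariant forest and relating its ends to its expected degree, using Benjamini, Lyons, Peres, and Schramm (1999). The indistinguishability theorem of Lyons and Schramm (1999) carries the conclusion from some cluster to all of them. Finally, speed comes from an induced Markov chain, and harmonic functions come from entropy theory.

Aldous and Lyons (2007) and Angel, Hutchcroft, Nachmias, and Ray (2016) extended the pruning method to unimodular random graphs. Closely related is the isoperimetric criterion for hyperfiniteness of Kaimanovich (1997) and Elek (2012). For Bernoulli percolation there is a second route. Virág (2000) showed that anchored expansion yields both a canonical nonamenable subgraph and positive speed. Anchored expansion of clusters was proved by Hermon and Hutchcroft (2021), whose proof uses BLS. A new proof was given by Diskin, Lichev, Radhakrishnan, Sudakov, and Verhoeven (2026), building on Diskin, Easo, Radhakrishnan, Sudakov, and Tassion (2026). That route gives more information and needs no unimodularity, but it is much longer and relies on independence.

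Our argument runs as follows. Put a load of positive mean on the vertices, in such a way that no finite set carries more load than it has boundary edges. Let the load spread as evenly as it can, with at most one unit crossing each edge. Then every edge that leads downhill is used to capacity. It follows in one line that the vertices left with a high load span a nonamenable graph. It remains only to write down a load in each case, and we do this directly on the percolation.

The leveling step is adapted from the load balancing of Hajek (1990), where the most heavily loaded vertices of a finite graph form its densest subgraph. Anantharam and Salez (2016) extended load balancing and its variational description to unimodular random graphs. The same minimization also occurs in total variation denoising (Chambolle 2004). Our contribution is to use it to produce nonamenable subgraphs. Other borrowed ideas are credited where they appear.

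We work throughout with invariant percolation on transitive unimodular graphs, and we prove Theorems 3.9 and 4.4 of BLS in full. (Numbers refer to the arXiv version.) Their supplementary results on invariant forests and their results on harmonic Dirichlet functions are not considered. Beyond elementary facts, we use only the Mass-Transport Principle, the existence of minimizers of convex functions in Hilbert space, and, for speed, the ergodic theorems of Birkhoff and Kingman.

## 2. Notation and Background

**Graphs and ends.** Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph, and $\Gamma$ is a closed transitive unimodular group of automorphisms of $G$. An example is a group acting on one of its Cayley graphs. Fix $o\in V$. Let $d\ge2$ be the degree of $G$, and let $N_r$ be the number of vertices in a ball of radius $r$. We put $\iota(\emptyset):=\infty$.

For a subgraph $H\subset G$, let $B_H(x,r)$ be the ball in the graph metric of $H$. For finite $W\subset V(H)$,
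$$
\bigl|\{x\in W : B_H(x,r)\not\subset W\}\bigr|\le N_r\,|\partial_HW|, \tag{2.1}
$$
since each such $x$ is within distance $r$ of the inner endpoint of an edge of $\partial_HW$.

A connected subgraph has **at least three ends** if deleting some finite set of vertices leaves at least three infinite components. Every larger finite set then has the same property.

**Percolation and mass transport.** An **invariant percolation** is a random subgraph $\omega\subset G$ whose law is $\Gamma$-invariant. It need not contain all vertices. The cluster of $x$ is $K(x)$, taken to be empty if $x\notin\omega$.

A set, subgraph, or function is **equivariant** if it is determined by $\omega$ through a measurable rule that commutes with $\Gamma$. By transitivity, an equivariant set of vertices that a.s. omits $o$ is a.s. empty. The **Mass-Transport Principle** (Benjamini, Lyons, Peres, and Schramm 1999) states that every equivariant $F:V\times V\to[0,\infty]$ satisfies
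$$
\mathbf E\sum_x F(o,x)=\mathbf E\sum_x F(x,o).
$$
By linearity, it also holds for bounded signed $F$ supported on pairs of neighbors.

**Random walk and Cheeger's inequality.** A walk $X$ has **positive speed** if $\lim_n \operatorname{dist}_G(X_0,X_n)/n$ exists and is positive a.s. The **lazy walk** on $H\subset G$ is the Markov chain on $V$ that crosses each incident edge of $H$ with probability $1/(2d)$ and otherwise stays put. Its kernel has the form $P_H=(I+Q)/2$ with $Q$ symmetric and stochastic, so $0\le P_H\le I$ on $\ell^2(V)$. A function $u$ is **harmonic** on $H$ if $P_Hu=u$. For a kernel $q$, we write $q(x,S):=\sum_{y\in S}q(x,y)$.

Let $H'\subset H$ satisfy $\iota(H')\ge h$, where $0<h\le d$. Integrating over level sets shows that every finitely supported $f\ge0$ satisfies
$$
h\sum_{x\in H'}f(x)\le\sum_{xy\in H'}|f(x)-f(y)|. \tag{2.2}
$$
For any finitely supported $f$, apply this to $f^2$ and use the Cauchy–Schwarz inequality. The result is $\sum_{xy\in H'}(f(x)-f(y))^2\ge \frac{h^2}{2d}\sum_{x\in H'}f(x)^2$. Since $\langle f,(I-P_H)f\rangle=\frac1{2d}\sum_{xy\in H}(f(x)-f(y))^2$, we get
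$$
\|P_Hf\|^2\le\langle f,P_Hf\rangle\le\|f\|^2-\Bigl(\frac h{2d}\Bigr)^2\sum_{x\in H'}f(x)^2. \tag{2.3}
$$
This is the usual proof of the discrete Cheeger inequality (Dodziuk 1984). In particular, $\rho:=\|P_G\|<1$ when $\iota(G)>0$.

## 3. Geometry of Infinite Clusters

A **load** on an invariant percolation $\omega$ is a bounded equivariant function $m:V\to\mathbb R$, zero outside $\omega$, such that
$$
\sum_{x\in W}m(x)\le|\partial_\omega W|\qquad\text{for every finite }W\subset V(\omega). \tag{3.1}
$$
Negative values are allowed. The **mean** of $m$ is $\mathbf E\,m(o)$.

**Theorem 3.1 (Leveling a Load).** *Let $m$ be a load on an invariant percolation $\omega$ with $\mathbf P[o\in\omega]>0$, and suppose that $\mathbf E[m(o)\mid o\in\omega]\ge2h>0$. Then $\omega$ has an equivariant induced subgraph $\omega'$ such that $\mathbf P[o\in\omega']>0$ and $\iota(\omega')\ge h$ a.s.*

*Proof.* By a **flow** we mean an equivariant antisymmetric function $\theta:V\times V\to[-1,1]$ that vanishes off the edges of $\omega$. It leaves at $x$ the amount
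$$
\ell(x):=m(x)-\sum_y\theta(x,y).
$$
For bounded equivariant $f$, mass transport and antisymmetry give
$$
2\,\mathbf E\Bigl[f(o)\sum_y\theta(o,y)\Bigr]=\mathbf E\sum_y\theta(o,y)\bigl(f(o)-f(y)\bigr). \tag{3.2}
$$
Taking $f=1$ shows that $\mathbf E\,\ell(o)=\mathbf E\,m(o)$.

Choose $\theta$ to minimize $\mathbf E[\ell(o)^2]$. This is possible because the flows form a closed bounded convex set in the Hilbert space of equivariant functions with squared norm $\mathbf E\sum_y\theta(o,y)^2$, and the quantity to be minimized is continuous and convex.

Let $\sigma$ be the flow equal to $\operatorname{sgn}(\ell(x)-\ell(y))$ on the edges $xy$ of $\omega$. By (3.2), the derivative of $\mathbf E[\ell(o)^2]$ at $\theta$ in the direction $\sigma-\theta$ is
$$
-\mathbf E\sum_y\bigl(\sigma(o,y)-\theta(o,y)\bigr)\bigl(\ell(o)-\ell(y)\bigr).
$$
This is nonnegative by minimality. Each summand is also nonnegative, because $|\theta|\le1$. So all summands vanish a.s., which means that a.s.
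$$
\theta(x,y)=1\quad\text{whenever }xy\in\omega\text{ and }\ell(x)>\ell(y). \tag{3.3}
$$

Let $\omega'$ be the subgraph of $\omega$ induced by $A:=\{x:\ell(x)\ge2h\}$. Since $\ell$ vanishes outside $\omega$ and has the same mean as $m$, we have $\mathbf P[o\in A]>0$.

Given a finite $W\subset A$, suppose that $a$ edges of $\omega$ lead from $W$ to $A\setminus W$, and $b$ edges lead from $W$ to $V\setminus A$. By (3.3), the net flow out of $W$ is at least $b-a$. Hence (3.1) gives
$$
2h|W|\le\sum_{x\in W}\ell(x)\le(a+b)-(b-a)=2\,|\partial_{\omega'}W|. \qquad\blacksquare
$$

**Remark 3.2 (High Degree Gives a Load).** Let $\alpha(G)$ be the supremum of the average degrees of the finite subgraphs of $G$. The $\omega$-degrees in a finite set $W$ sum to at most $\alpha(G)|W|+|\partial_\omega W|$. Therefore $m(x):=\deg_\omega x-\alpha(G)$, for $x\in\omega$, is a load. If $\omega$ is a forest, so is $\deg_\omega x-2$. With these loads, Theorem 3.1 gives Theorems 3.2 and 3.5 of BLS, with the same constants.

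Our second load compares connection probabilities along a random walk with the spectral radius. Such a comparison was used by Schramm for critical percolation; see Kozma (2011).

**Lemma 3.3 (Few Clusters Give a Load).** *Suppose that $\iota(G)>0$. Let $\omega$ be an invariant percolation that has at most two clusters a.s., with $\delta:=\mathbf P[o\in\omega]>0$. Then $\omega$ has a load of positive mean.*

*Proof.* Choose $n$ with $\rho^{2n}<\delta/2$, and put $q:=P_G^{2n}$. Let $x$ send mass $P_G^n(z,x)\,P_G^n(z,K(x))$ to $z$. Mass transport and the Cauchy–Schwarz inequality give
$$
\mathbf E\,q(o,K(o))=\mathbf E\sum_{\text{clusters }K}P_G^n(o,K)^2\ \ge\ \tfrac12\,\mathbf E\bigl[P_G^n(o,V(\omega))^2\bigr]\ \ge\ \frac{\delta^2}2\ >\ \rho^{2n}\delta.
$$
By monotone convergence, there is an $r$ for which
$$
m(x):=\frac{q\bigl(x,B_\omega(x,r)\bigr)-\rho^{2n}}{N_r}\qquad(x\in\omega)
$$
has positive mean. For finite $W\subset V(\omega)$, (2.1) gives
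$$
\sum_{x\in W}q\bigl(x,B_\omega(x,r)\bigr)\le\langle\mathbf 1_W,q\mathbf 1_W\rangle+N_r|\partial_\omega W|\le\rho^{2n}|W|+N_r|\partial_\omega W|.
$$
Thus $m$ is a load. $\blacksquare$

Our third load is a form of the counting argument of Burton and Keane (1989). Call $x\in\omega$ an **$r$-fork** if $K(x)\setminus B_\omega(x,r)$ has at least three infinite components. A cluster with at least three ends contains an $r$-fork for some $r$.

**Lemma 3.4 (Forks Give a Load).**

(a) *Let $x_1,\dots,x_k$, where $k\ge1$, be $r$-forks of a cluster $K$ at mutual $\omega$-distances greater than $2r$. Deleting the balls $B_i:=B_\omega(x_i,r)$ from $K$ leaves at least $k+2$ infinite components.*

(b) *If an invariant percolation has a cluster with at least three ends with positive probability, then it has a load of positive mean.*

*Proof.* (a) We use induction, the case $k=1$ being the definition. Label the forks so that $x_k$ is farthest from $x_1$ in $K$. For $i<k$, a geodesic from $x_1$ to $x_i$ avoids $B_k$, since otherwise its length would be at least
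$$
\operatorname{dist}_\omega(x_1,x_k)+\operatorname{dist}_\omega(x_k,x_i)-2r>\operatorname{dist}_\omega(x_1,x_k).
$$
So $B_1,\dots,B_{k-1}$ lie in a single component of $K\setminus B_k$, and two other infinite components avoid them. Deleting $B_k$ last therefore increases the number of infinite components.

(b) Choose $r$ so that the set $T$ of $r$-forks contains $o$ with positive probability. Let $W\subset V(\omega)$ be finite. Among the $x\in T$ with $B_\omega(x,r)\subset W$, take a maximal set $S$ with mutual $\omega$-distances greater than $2r$.

Apply (a) in each cluster that meets $S$. Every infinite component so obtained is adjacent to a ball inside $W$, so it contains the outer endpoint of an edge of $\partial_\omega W$. Hence $|S|\le|\partial_\omega W|$. By the maximality of $S$ and (2.1),
$$
|T\cap W|\le N_{2r}|S|+N_r|\partial_\omega W|\le 2N_{2r}|\partial_\omega W|.
$$
Thus $\mathbf 1_T/(2N_{2r})$ is a load. $\blacksquare$

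To reach *every* infinite cluster of Bernoulli percolation, we need a weak form of a known fact about ends (Häggström and Peres 1999; Lyons and Schramm 1999). For completeness, we include a version of the standard argument.

**Lemma 3.5 (Ends of Bernoulli Clusters).** *In Bernoulli percolation, a.s., if there are at least three infinite clusters, then each of them has at least three ends.*

*Proof.* For each $r$, let every vertex divide unit mass equally among the $r$-forks of its cluster that are nearest to it in the cluster, if there are any. By mass transport, a.s. no vertex receives infinite mass. For a ball $F$ of $G$, let $\omega^F$ be $\omega$ with all edges (or sites) of $F$ opened. The law of $\omega^F$ is absolutely continuous with respect to that of $\omega$. So a.s. no vertex receives infinite mass in any $\omega^F$ either.

Suppose that $\omega$ has three infinite clusters, one of which, $K$, has at most two ends. Take $F$ meeting all three. In $\omega^F$, the cluster $K'$ containing $F$ has at least three ends, so it has an $r$-fork for some $r$.

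Only finitely many $r$-forks of $K'$ lie in $K$. Otherwise, take two of them far from each other and from $F$. By Lemma 3.4(a), deleting their balls leaves at least four infinite components of $K'$. At most one of these meets $F$. The others lie in $K$, which would give $K$ three ends.

A geodesic in $K'$ from a vertex of $K$ to a nearest fork either avoids $F$, and so ends in $K$, or ends at a fork nearest to some vertex of $F$. Thus, in $\omega^F$, the infinite set $K$ sends all its mass to a finite set. This has probability zero. $\blacksquare$

Call an equivariant induced subgraph $\eta$ of $\omega$ **expanding** if $\iota(\eta)\ge h$ a.s. for some constant $h>0$. The general form of Theorem 1.1 now follows.

**Theorem 3.6 (Nonamenable Subgraphs).** *Suppose that $\iota(G)>0$, and let $\omega$ be an invariant percolation. There are expanding subgraphs $\eta_1,\eta_2,\dots$ of $\omega$ whose union*

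(i) *a.s. meets every infinite cluster, if $\omega$ is Bernoulli;*

(ii) *a.s. meets the infinite cluster when there is exactly one;*

(iii) *a.s. meets every cluster with at least three ends;*

(iv) *is nonempty with positive probability, if $\mathbf E[\deg_\omega o\mid o\in\omega]>\alpha(G)$.*

*In particular, suppose that $\omega$ is Bernoulli with an infinite cluster a.s., or has exactly one infinite cluster a.s., or has a cluster with at least three ends a.s., or is ergodic and satisfies the inequality in (iv). Then there is $\omega'\subset\omega$ such that a.s. $\omega'\ne\emptyset$ and $\iota(\omega')>0$, and the law of $(\omega',\omega)$ is $\Gamma$-invariant.*

*Proof.* Choose the sequence to maximize the probability that $K(o)$ meets some $\eta_j$. The maximum is attained because countably many sequences can be merged into one. Let $U$ be the union of the infinite clusters that meet no $\eta_j$. No equivariant union of clusters of $U$ has a load of positive mean, since Theorem 3.1 would then supply an expanding subgraph that improves the sequence.

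By Lemma 3.4, a.s. every cluster of $U$ has at most two ends. This proves (iii). Next, apply Lemma 3.3 to the percolation that equals $U$ when $U$ has at most two clusters and is empty otherwise. It shows that a.s. $U$ is empty or has at least three clusters. This proves (ii). These two properties of $U$ and Lemma 3.5 force $U=\emptyset$ a.s. for Bernoulli percolation, which is (i). Remark 3.2 and Theorem 3.1 give (iv).

In each of the four final cases, some $\eta_j$ is nonempty a.s. In the last case this follows from ergodicity, since the event is invariant. Let $\omega'$ be the first nonempty $\eta_j$. $\blacksquare$

In (i), a nonempty intersection of a cluster with $\eta_j$ is a union of components of $\eta_j$, so it has positive isoperimetric constant. This proves Theorem 1.1.

## 4. Speed and Bounded Harmonic Functions

In the next two theorems, $\omega'\subset\omega$ are percolations with a $\Gamma$-invariant joint law, and $\iota(\omega')>0$ a.s. Equivariance now refers to the pair. In the proofs we may assume that $\iota(\omega')\ge h$ for a constant $h\in(0,1]$. Indeed, we can replace $\omega'$ by $\emptyset$ when this fails, and let $h$ run through $1,1/2,1/3,\dots$.

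Write $P:=P_\omega$, and let $Z$ be the lazy walk on $\omega$. Let $\mathbf E_x$ denote expectation for the walk started at $x$, given $(\omega',\omega)$. As $P$ is symmetric, mass transport gives
$$
\mathbf E\,(Pg)(o)=\mathbf E\,g(o) \tag{4.1}
$$
for every bounded equivariant $g$.

We bound the distance traveled from below by the time spent in $\omega'$, using a Feynman–Kac weight.

**Theorem 4.1 (A Nonamenable Subgraph Gives Speed).** *Almost surely, simple random walk on $\omega$ has positive speed from every vertex whose cluster meets $\omega'$.*

*Proof.* Put $R_n:=\operatorname{dist}_G(Z_0,Z_n)$ and $L_n:=|\{1\le k\le n: Z_k\in\omega'\}|$. Let $D$ be the operator that multiplies a function by
$$
\lambda:=\bigl(1-(h/2d)^2\bigr)^{-1/2}>1
$$
on $V(\omega')$ and leaves it unchanged elsewhere. Applying (2.3) to $Df$ gives $\|PDf\|\le\|f\|$. The sphere $S_r$ of radius $r$ about $o$ in $G$ has at most $d^r$ vertices, so
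$$
\mathbf E_o\bigl[\lambda^{L_n}d^{-R_n}\bigr]=\sum_{r\ge0}d^{-r}\bigl((PD)^n\mathbf 1_{S_r}\bigr)(o)\le\sum_{r\ge0}d^{-r/2}<4.
$$
By Markov's inequality and the Borel–Cantelli lemma, a.s.
$$
R_n\log d\ge L_n\log\lambda-2\log n\qquad\text{for all large }n. \tag{4.2}
$$

Next we use the stationarity of the walk, as in BLS. Apply (4.1) to $g(x):=\mathbf E_x\Phi$, where $\Phi$ is any bounded $\Gamma$-invariant function of $(\omega',\omega,Z)$. This shows that the time shift preserves the law of $(\omega',\omega,Z)$ on $\Gamma$-invariant events when $Z_0=o$.

Since $R_n$ is subadditive, Kingman's theorem shows that $R_n/n$ converges a.s. By Birkhoff's theorem, $L_n/n$ converges a.s. to the conditional probability of $\{Z_0\in\omega'\}$ given the shift-invariant $\sigma$-field. A conditional probability of an event is a.s. positive on that event. So (4.2) gives $\lim R_n/n>0$ a.s. on $\{o\in\omega'\}$.

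We can write $Z_n=X_{M_n}$, where $X$ is simple random walk and $M_n$ counts the moves of $Z$ up to time $n$. By Birkhoff's theorem, $M_n/n$ converges a.s. Since $R_n\le M_n\le n$, the walk $X$ also has positive speed on $\{o\in\omega'\}$.

By invariance, a.s. the speed is positive from every $x\in\omega'$. The walk from $x$ visits any given vertex of $K(x)$ with positive probability, so the Markov property extends the conclusion to all of $K(x)$. $\blacksquare$

The next proof adapts the classical argument that a group with no nonconstant bounded harmonic functions is amenable; see Derriennic (1976) and Kaimanovich and Vershik (1983).

**Theorem 4.2 (A Nonamenable Subgraph Gives Harmonic Functions).** *Almost surely, every cluster of $\omega$ that meets $\omega'$ carries a nonconstant bounded harmonic function.*

*Proof.* Put $\Delta_n(x,y):=\sum_z|P^n(x,z)-P^n(y,z)|$. Let $U$ be the union of the clusters in which $\Delta_n(x,y)\to0$ for every edge $xy$.

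Let each $x\in U$ send mass $\sum_{y:\,xy\in\omega}|P^n(z,x)-P^n(z,y)|$ to $z$. By (2.2), applied to $P^n(o,\cdot)$ on $U\cap\omega'$, the vertex $o$ receives at least $2h\,P^n(o,U\cap\omega')$. Mass transport and (4.1) now give
$$
\mathbf E\Bigl[\mathbf 1_{\{o\in U\}}\sum_{y:\,oy\in\omega}\Delta_n(o,y)\Bigr]\ge2h\,\mathbf P[o\in U\cap\omega'].
$$
The left side tends to $0$ by bounded convergence. Hence, a.s., each cluster that meets $\omega'$ has an edge $xy$ with $\limsup_n\Delta_n(x,y)>0$.

For such an edge, put $g_n:=\operatorname{sgn}\bigl(P^n(x,\cdot)-P^n(y,\cdot)\bigr)$ and $u_n:=P^ng_n$. Then $|u_n|\le1$ and $u_n(x)-u_n(y)=\Delta_n(x,y)$. Expanding the powers of $P=(I+Q)/2$ bounds $\|Pu_n-u_n\|_\infty$ by the $\ell^1$ distance between the binomial laws $\mathrm{Bin}(n+1,1/2)$ and $\mathrm{Bin}(n,1/2)$, which tends to $0$. A suitable subsequence of $u_n$ therefore converges pointwise to a bounded harmonic function $u$ with $u(x)>u(y)$. $\blacksquare$

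**Theorem 4.3 (Speed and Harmonic Functions).** *Suppose that $\iota(G)>0$, and let $\omega$ be an invariant percolation. Simple random walk has positive speed, and there is a nonconstant bounded harmonic function,*

(i) *a.s. on every infinite cluster, if $\omega$ is Bernoulli;*

(ii) *a.s. on the infinite cluster when there is exactly one;*

(iii) *a.s. on every cluster with at least three ends;*

(iv) *with positive probability on some infinite cluster, if $\mathbf E[\deg_\omega o\mid o\in\omega]>\alpha(G)$.*

*Proof.* Apply Theorems 4.1 and 4.2 to each of the subgraphs $\eta_j$ of Theorem 3.6. $\blacksquare$

## References

Aldous, D. and Lyons, R. (2007) Processes on unimodular random networks, *Electron. J. Probab.* **12**, 1454–1508.

Anantharam, V. and Salez, J. (2016) The densest subgraph problem in sparse random graphs, *Ann. Appl. Probab.* **26**, 305–327.

Angel, O., Hutchcroft, T., Nachmias, A., and Ray, G. (2016) Unimodular hyperbolic triangulations: circle packing and random walk, *Invent. Math.* **206**, 229–268.

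Benjamini, I., Lyons, R., Peres, Y., and Schramm, O. (1999) Group-invariant percolation on graphs, *Geom. Funct. Anal.* **9**, 29–66.

Benjamini, I., Lyons, R., and Schramm, O. (1999) Percolation perturbations in potential theory and random walks, in *Random Walks and Discrete Potential Theory*, pp. 56–84. Cambridge University Press. arXiv:math/9804010.

Burton, R. M. and Keane, M. (1989) Density and uniqueness in percolation, *Commun. Math. Phys.* **121**, 501–505.

Chambolle, A. (2004) An algorithm for total variation minimization and applications, *J. Math. Imaging Vision* **20**, 89–97.

Derriennic, Y. (1976) Lois « zéro ou deux » pour les processus de Markov. Applications aux marches aléatoires, *Ann. Inst. H. Poincaré Sect. B* **12**, 111–129.

Diskin, S., Easo, P., Radhakrishnan, R. R., Sudakov, B., and Tassion, V. (2026) Supercritical sharpness of percolation, arXiv:2603.03257.

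Diskin, S., Lichev, L., Radhakrishnan, R. R., Sudakov, B., and Verhoeven, L. (2026) Anchored isoperimetry in percolation, arXiv:2610.38941.

Dodziuk, J. (1984) Difference equations, isoperimetric inequality and transience of certain random walks, *Trans. Amer. Math. Soc.* **284**, 787–794.

Elek, G. (2012) Finite graphs and amenability, *J. Funct. Anal.* **263**, 2593–2614.

Häggström, O. and Peres, Y. (1999) Monotonicity of uniqueness for percolation on Cayley graphs: all infinite clusters are born simultaneously, *Probab. Theory Relat. Fields* **113**, 273–285.

Hajek, B. (1990) Performance of global load balancing by local adjustment, *IEEE Trans. Inform. Theory* **36**, 1398–1414.

Hermon, J. and Hutchcroft, T. (2021) Supercritical percolation on nonamenable graphs: isoperimetry, analyticity, and exponential decay of the cluster size distribution, *Invent. Math.* **224**, 445–486.

Kaimanovich, V. A. (1997) Amenability, hyperfiniteness, and isoperimetric inequalities, *C. R. Acad. Sci. Paris Sér. I* **325**, 999–1004.

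Kaimanovich, V. A. and Vershik, A. M. (1983) Random walks on discrete groups: boundary and entropy, *Ann. Probab.* **11**, 457–490.

Kozma, G. (2011) Percolation on a product of two trees, *Ann. Probab.* **39**, 1864–1895.

Lyons, R. and Schramm, O. (1999) Indistinguishability of percolation clusters, *Ann. Probab.* **27**, 1809–1836.

Virág, B. (2000) Anchored expansion and random walk, *Geom. Funct. Anal.* **10**, 1588–1605.
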